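\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leff}{\Lambda^{\rm eff}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\begin{document}

\title{A short proof of homogenization for L\'evy-type operators with
oscillating coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip 0.1 truein
\parindent 0ex

\begin{abstract}
We give a short proof of the homogenization theorems of Kassmann, Piatnitski
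and Zhizhina for L\'evy-type operators. The equation is tested with the
difference between its solution and the homogenized solution, and one
elementary lemma shows that the resulting error tends to zero. This covers the
periodic, nonlinear, random and non-symmetric cases and gives convergence in
the energy norm. In the non-symmetric case we construct the invariant density
without regularity theory and without the Krein--Rutman theorem.
\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,2)$. For $\eps>0$ we consider the operator
\begin{equation}\label{eq:L}
L^\eps u(x)=\int_{\R^d}\frac{u(y)-u(x)}{|x-y|^{d+\alpha}}\,
\Lambda^\eps(x,y)\,dy ,
\end{equation}
whose rapidly oscillating coefficient satisfies, for some $\gamma>1$,
\begin{equation}\label{eq:ell}
\gamma^{-1}\le\Lambda^\eps(x,y)\le\gamma\qquad(x,y\in\R^d).
\end{equation}
Given $m>0$ and $f\in L^2(\R^d)$, one wants to find a coefficient $\Leff$ such
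that the solutions of
\begin{equation}\label{eq:eps}
(L^\eps-m)u^\eps=f
\end{equation}
converge, as $\eps\to0$, to the solution of
\begin{equation}\label{eq:lim}
(L^0-m)u^0=f .
\end{equation}
Here $L^0$ is the operator \eqref{eq:L} with coefficient $\Lambda^0:=\Leff$.

Kassmann, Piatnitski and Zhizhina \cite{KPZ19} solved this problem in three
settings. The purpose of this note is to give a simpler proof of their main
theorem, Theorem~\ref{th:per} below, and of its three companions. We now state
these results. Functions are real-valued, ``periodic'' means $\Z^d$-periodic in
each variable concerned, and $\langle\cdot\rangle$ is the mean over a period.

\emph{(I) Periodic kernels that are symmetric or can be symmetrized.}
There are two cases.
\begin{itemize}
\item[(P1)] $\Lambda^\eps(x,y)=\lambda(\frac x\eps)\mu(\frac y\eps)$, where
$\lambda,\mu$ are measurable and periodic with values in
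$[\gamma^{-1},\gamma]$. We put
$\Leff=\langle\mu\rangle^2/\langle\mu/\lambda\rangle$.
\item[(P2)] $\Lambda^\eps(x,y)=\Lambda(x,y,\frac x\eps,\frac y\eps)$, where
$\Lambda(x,y,\xi,\eta)=\Lambda(y,x,\eta,\xi)$ has values in
$[\gamma^{-1},\gamma]$, is continuous in $(x,y)$, and is measurable and
periodic in $(\xi,\eta)$. We put
$\Leff(x,y)=\langle\Lambda(x,y,\cdot,\cdot)\rangle$.
\end{itemize}

\begin{theorem}\label{th:per}
Assume {\rm(P1)} or {\rm(P2)}. For all $m>0$ and $f\in L^2(\R^d)$, the
solutions of \eqref{eq:eps} and \eqref{eq:lim} satisfy
$\|u^\eps-u^0\|_{H^{\alpha/2}(\R^d)}\to0$.
\end{theorem}

For the nonlinear version let $p>1$, $p'=p/(p-1)$ and $\Phi(t)=|t|^{p-2}t$.
For $\eps\ge0$ consider the equation
\begin{equation}\label{eq:nonlin}
\int_{\R^d}\frac{\Phi(u^\eps(y)-u^\eps(x))}{|x-y|^{d+\alpha}}\,
\Lambda^\eps(x,y)\,dy-m\Phi(u^\eps(x))=f(x).
\end{equation}
Its energy space is
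\[
W=\Big\{v\in L^p(\R^d):\ \iint\frac{|v(y)-v(x)|^p}{|x-y|^{d+\alpha}}\,dx\,dy
<\infty\Big\}.
\]
If $p\le\alpha$, then $W=\{0\}$ by \cite{Bre02} and there is nothing to prove.
So we assume $p>\alpha$, in which case $W=W^{\alpha/p,p}(\R^d)$.

\begin{theorem}\label{th:nonlin}
Assume {\rm(P1)} or {\rm(P2)}. For all $m>0$ and $f\in L^{p'}(\R^d)$, the
solutions of \eqref{eq:nonlin} satisfy
$\|u^\eps-u^0\|_{W^{\alpha/p,p}(\R^d)}\to0$.
\end{theorem}

\emph{(II) Random kernels.} Let $(T_x)_{x\in\R^d}$ be a measurable, measure
preserving and ergodic action of $\R^d$ on a probability space
$(\Omega,\mathcal F,\mathbf P)$. Again there are two cases.
\begin{itemize}
\item[(Q1)] $\Lambda^\eps(x,y)=\widehat\lambda(T_{x/\eps}\omega)\,
\widehat\mu(T_{y/\eps}\omega)$, where the random variables
$\widehat\lambda,\widehat\mu$ lie in $[\gamma^{-1},\gamma]$ almost surely. We
put $\Leff=(\E\widehat\mu)^2/\E(\widehat\mu/\widehat\lambda)$.
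\item[(Q2)] $\Omega$ is a compact metric space with its Borel
$\sigma$-algebra, the action is continuous, and
$\Lambda^\eps(x,y)=\Lambda(x,y,T_{x/\eps}\omega,T_{y/\eps}\omega)$ satisfies
\eqref{eq:ell}. The function
$\Lambda(x,y,\omega_1,\omega_2)=\Lambda(y,x,\omega_2,\omega_1)$ is continuous.
We put $\Leff(x,y)=\iint\Lambda(x,y,\omega_1,\omega_2)\,
d\mathbf P(\omega_1)\,d\mathbf P(\omega_2)$.
\end{itemize}

\begin{theorem}\label{th:rand}
Assume {\rm(Q1)} or {\rm(Q2)}. Almost surely, the conclusions of
Theorems~\ref{th:per} and~\ref{th:nonlin} hold for all $m$ and $f$.
\end{theorem}

\emph{(III) Periodic kernels without symmetry.} Let $0<\alpha<1$ and
$\Lambda^\eps(x,y)=\Lambda(\frac x\eps,\frac y\eps)$, where $\Lambda$ is
periodic and Lipschitz continuous with values in $[\gamma^{-1},\gamma]$. We
write $L$ for the operator \eqref{eq:L} with $\eps=1$ acting on periodic
functions, and $L^*$ for its adjoint in $L^2(\T^d)$.

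\begin{theorem}\label{th:nonsym}
The kernel of $L^*$ is spanned by a function $p_0$ that lies between two
positive constants (the principal eigenfunction). Put
\[
\Leff=\langle p_0\rangle^{-1}\int_{\T^d}\int_{\T^d}
\Lambda(\xi,\eta)\,p_0(\xi)\,d\xi\,d\eta .
\]
For all $m>0$ and $f\in L^2(\R^d)$, equation \eqref{eq:eps} has a unique
solution $u^\eps\in H^\alpha(\R^d)$, and
$\|u^\eps-u^0\|_{H^{\alpha/2}(\R^d)}\to0$.
\end{theorem}

\begin{remark}
Theorems 1--4 of the July 2018 version of \cite{KPZ19} assert strong
convergence in $L^2$ (resp.\ $L^p$) and weak convergence in the energy space.
Both follow from the convergence in norm stated here. In that version $p'$ is
misprinted as $(p-1)/p$.
\end{remark}

We turn to earlier work. Theorem~\ref{th:per} has two proofs in \cite{KPZ19},
one by $\Gamma$-convergence and one by passing to the limit in the weak
formulation. Each splits $\R^d\times\R^d$ into three regions, identifies the
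limit of a subsequence, and then uses a further argument to pass from
$L^2_{\rm loc}$ to $L^2(\R^d)$. Both methods are extended to more general
kernels in \cite{JHMZ26}. Other random and non-symmetric models are treated in
\cite{CCKW21a,CCKW21b}. Rates of convergence for symmetric periodic kernels are
obtained, with considerably more work, in \cite{CCKW24,PSSZ24}.

Closest to this note are results on Dirichlet problems in bounded domains with
symmetric coefficients. Bellido and Evgrafov \cite{BE19} showed that
$H$-convergence is equivalent to weak-$*$ convergence of the coefficients,
using the compactness theorem of \cite{FBRS17}. Mu\~noz \cite{Mun20}, building
on \cite{AM15}, avoids that theorem and works in two stages. He first proves
convergence of minimizers and energies by a generalized Fatou lemma. He then
tests with the difference of the solutions to obtain convergence in the energy
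norm. The role of weak-$*$ convergence, the use of almost everywhere
convergence of $u^\eps(y)-u^\eps(x)$, and the choice of test function are thus
all known.

Our observation is that the first stage can be omitted. After testing with
$u^\eps-u^0$, the error term tends to zero merely because $u^\eps-u^0$ is
\emph{bounded} (Lemma~\ref{lem:key}). Hence no limit point has to be
identified, no lower semicontinuity of the oscillating energies is needed, and
neither the diagonal nor infinity requires separate treatment.

The same lemma applies to non-symmetric kernels. There the main work in
\cite{KPZ19} is the construction of $p_0$ by heat semigroup estimates, H\"older
bounds for resolvents and the Krein--Rutman theorem. Instead, we truncate the
kernel and evaluate the stationary equation at a maximum and at a minimum
point. From \cite{KPZ19} we keep the weights $\mu/\lambda$ and $p_0$, the energy
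identity \eqref{eq:energy}, the freezing of $\Lambda$ on the diagonal, and the
use of the Stone--Weierstrass theorem in Case (Q2). No result of that paper is
assumed.

Section~\ref{sec:per} proves Theorems~\ref{th:per} and~\ref{th:nonlin}.
Theorem~\ref{th:rand} is proved in Section~\ref{sec:rand}, and
Theorem~\ref{th:nonsym} in Section~\ref{sec:nonsym}.

\section{Symmetric and symmetrizable periodic kernels}\label{sec:per}

We set up the linear and the nonlinear problem together. For
Theorem~\ref{th:per} take $p=2$, so that $\Phi(t)=t$ and
$W=H^{\alpha/2}(\R^d)$. The letters $c,C$ denote positive constants that do not
depend on $\eps$.

In Case (P1) put $\nu^\eps(x)=(\mu/\lambda)(x/\eps)$ and
$\nu^0=\langle\mu/\lambda\rangle$. In Case (P2) put $\nu^\eps=\nu^0=1$. For
$\eps\ge0$ the function $K^\eps(x,y)=\nu^\eps(x)\Lambda^\eps(x,y)$ is
symmetric; in Case (P1) we have $K^\eps=\mu(x/\eps)\mu(y/\eps)$ and
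$K^0=\langle\mu\rangle^2$. Besides this symmetry, we shall only use that
\begin{equation}\label{eq:weak*}
c\le K^\eps,\nu^\eps\le C,\qquad
K^\eps\wstar K^0\ \text{ in }L^\infty(\R^{2d}),\qquad
\nu^\eps\wstar\nu^0\ \text{ in }L^\infty(\R^d).
\end{equation}
The two limits are instances of the following classical fact.

\begin{lemma}\label{lem:mean}
Let $G(z,\zeta)$ be a bounded function on $\R^n\times\R^n$, continuous in $z$,
measurable and periodic in $\zeta$. Then
$G(z,z/\eps)\wstar\langle G(z,\cdot)\rangle$ in $L^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Since $G$ is bounded, it suffices to test with $\varphi\in C_c(\R^n)$. We have
\[
\int_{\R^n}G(z,z/\eps)\varphi(z)\,dz=\int_{[0,1]^n}\Big[\eps^n\sum_{k\in\Z^n}
G(\eps k+\eps\zeta,\zeta)\,\varphi(\eps k+\eps\zeta)\Big]d\zeta .
\]
The bracket is a Riemann sum for $\int G(z,\zeta)\varphi(z)\,dz$ and is bounded
uniformly in $\zeta$ and $\eps\le1$. Dominated convergence gives the claim.
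\end{proof}

The weak form of \eqref{eq:nonlin} is obtained by multiplying by $-\nu^\eps v$
and using the symmetry of $K^\eps$. A solution is a function $u^\eps\in W$ such
that, for all $v\in W$,
\begin{multline*}
\frac12\iint K^\eps(x,y)\,
\frac{\Phi(u^\eps(y)-u^\eps(x))\,(v(y)-v(x))}{|x-y|^{d+\alpha}}\,dx\,dy\\
+\int\nu^\eps\big(m\Phi(u^\eps)+f\big)v\,dx=0 .
\end{multline*}
For $p=2$ this is equation \eqref{eq:eps}, resp.\ \eqref{eq:lim}, with $L^\eps$
realized as a self-adjoint operator in $L^2(\nu^\eps dx)$.

It is convenient to write the two integrals as one. Let $X$ be the disjoint
union of $\R^d\times\R^d$ and $\R^d$. Define a measure $\sigma$ and functions
$Dv$, $a^\eps$, $F$ on $X$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & d\sigma & Dv & a^\eps & F\\ \hline
\text{on }\R^d\times\R^d\ &\ \frac12|x-y|^{-d-\alpha}dx\,dy\ &\ v(y)-v(x)\
 &\ K^\eps\ & 0\\
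\text{on }\R^d & dx & v(x) & m\nu^\eps &\ f/m
\end{array}
\]
Then $\|v\|:=\|Dv\|_{L^p(\sigma)}$ is a norm on $W$ equivalent to the usual
one, and the equation reads
\begin{equation}\label{eq:weak}
\int_X a^\eps\big(\Phi(Du^\eps)+F\big)Dv\,d\sigma=0
\qquad(v\in W,\ \eps\ge0).
\end{equation}
By \eqref{eq:weak*}, $c\le a^\eps\le C$. Also $a^\eps\wstar a^0$ in
$L^\infty(\sigma)$, because $\sigma$ has a density with respect to Lebesgue
measure. Equation \eqref{eq:weak} has exactly one solution, the minimizer of
the continuous, coercive and strictly convex functional
$\int_X a^\eps(\frac1p|Dv|^p+F\,Dv)\,d\sigma$ on the reflexive space $W$.
Taking $v=u^\eps$ gives
\begin{equation}\label{eq:bound}
\|u^\eps\|^{p-1}\le C\|f\|_{L^{p'}(\R^d)} .
\end{equation}

We need two textbook facts.
\begin{itemize}
\item[(A)] \emph{A bounded sequence in $W$ has a subsequence that converges
almost everywhere.} This follows by a diagonal argument from the compactness of
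the embedding $W^{s,p}(B)\subset L^p(B)$ for balls $B$ and $0<s<1$
\cite[Theorem 7.1]{DPV12}.
\item[(B)] \emph{If $g_n\ge0$ is bounded in $L^p(\sigma)$ and $g_n\to0$ almost
everywhere, then $\int hg_n\,d\sigma\to0$ for every nonnegative
$h\in L^{p'}(\sigma)$.} To see this, integrate the inequality
$hg_n\le\min\{hg_n,Mh^{p'}\}+M^{1-p}g_n^p$, let $n\to\infty$ using dominated
convergence, and then let $M\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:key}
Let $(w^\eps)$ be bounded in $W$. Suppose that $h^\eps\rightharpoonup0$ weakly
in $L^{p'}(\sigma)$ and $|h^\eps|\le h$ for a fixed $h\in L^{p'}(\sigma)$. Then
$\int_X h^\eps\,Dw^\eps\,d\sigma\to0$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence $\eps\to0$ has a subsequence along
which the claim holds. By (A) we may therefore assume that $w^\eps\to w$ almost
everywhere. Then $Dw^\eps\to Dw$ almost everywhere on $X$, and
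$Dw\in L^p(\sigma)$ by Fatou's lemma. Now
\[
\Big|\int_X h^\eps\,Dw^\eps\,d\sigma\Big|\le
\Big|\int_X h^\eps\,Dw\,d\sigma\Big|+\int_X h\,|Dw^\eps-Dw|\,d\sigma .
\]
The first term tends to zero by assumption and the second by (B).
\end{proof}

\subsection{Proof of Theorem~\ref{th:per}}

Put $w^\eps=u^\eps-u^0$, which is bounded in $W$ by \eqref{eq:bound}. Use
$v=w^\eps$ in \eqref{eq:weak} and in the same equation for $\eps=0$. Subtracting,
we get
\begin{equation}\label{eq:main}
\int_X a^\eps\big(\Phi(Du^\eps)-\Phi(Du^0)\big)Dw^\eps\,d\sigma
=\int_X(a^0-a^\eps)\big(\Phi(Du^0)+F\big)Dw^\eps\,d\sigma .
\end{equation}
The function $\Phi(Du^0)+F\in L^{p'}(\sigma)$ does not depend on $\eps$, while
$a^0-a^\eps$ is bounded and tends to zero weakly-$*$. So Lemma~\ref{lem:key}
applies to their product, and the right-hand side of \eqref{eq:main} tends to
zero. For $p=2$ the left-hand side is at least $c\|w^\eps\|^2$. \qed

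\subsection{Proof of Theorem~\ref{th:nonlin}}

We have just shown, for every $p$, that both sides of \eqref{eq:main} tend to
zero. For each $\delta>0$ there is $C_\delta$ such that
\[
|s-t|^p\le\delta|t|^p+C_\delta\big(\Phi(s)-\Phi(t)\big)(s-t)\qquad(s,t\in\R).
\]
Indeed, all terms are nonnegative and homogeneous of degree $p$, and
$(\Phi(s)-\Phi(t))(s-t)$ has a positive minimum on the compact set
$\{s^2+t^2=1,\ |s-t|^p\ge\delta|t|^p\}$. Take $s=Du^\eps$, $t=Du^0$ and
integrate. Since $a^\eps\ge c$, we obtain
$\limsup_{\eps\to0}\|w^\eps\|^p\le\delta\|u^0\|^p$, and $\delta$ is arbitrary.
\qed

\section{Random kernels}\label{sec:rand}

To prove Theorem~\ref{th:rand} we only have to check that \eqref{eq:weak*}
holds almost surely; note that this condition does not involve $m$ or $f$. We
use Birkhoff's ergodic theorem in the following form
\cite[Theorem 7.2]{JKO94}: for each $g\in L^\infty(\Omega)$, almost surely,
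\begin{equation}\label{eq:birk}
g(T_{x/\eps}\omega)\wstar\E g\quad\text{in }L^\infty(\R^d).
\end{equation}

\subsection{Proof of Theorem~\ref{th:rand} in Case (Q1)}

Put $\nu^\eps(x)=(\widehat\mu/\widehat\lambda)(T_{x/\eps}\omega)$ and
$\nu^0=\E(\widehat\mu/\widehat\lambda)$. Then
$K^\eps(x,y)=\widehat\mu(T_{x/\eps}\omega)\widehat\mu(T_{y/\eps}\omega)$ and
$K^0=(\E\widehat\mu)^2$. Apply \eqref{eq:birk} to
$\widehat\mu/\widehat\lambda$ and to $\widehat\mu$. This gives
\eqref{eq:weak*}, because the products $\varphi(x)\psi(y)$ with
$\varphi,\psi\in L^1(\R^d)$ span a dense subspace of $L^1(\R^{2d})$. \qed

\subsection{Proof of Theorem~\ref{th:rand} in Case (Q2)}

Here $\nu^\eps=\nu^0=1$ and $K^\eps=\Lambda^\eps$. Let $S$ be a countable dense
subset of $C(\Omega)$. Almost surely, \eqref{eq:birk} holds for all $g\in S$;
fix such an $\omega$. For a closed cube $Q\subset\R^d$ and
$G\in C(Q^2\times\Omega^2)$ we claim that
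\[
\int_{Q^2}G(x,y,T_{x/\eps}\omega,T_{y/\eps}\omega)\,dx\,dy\ \longrightarrow\
\int_{Q^2\times\Omega^2}G\,dx\,dy\,d\mathbf P\,d\mathbf P .
\]
By \eqref{eq:birk} this holds for
$G=\varphi(x)\psi(y)g_1(\omega_1)g_2(\omega_2)$ with $\varphi,\psi\in C(Q)$ and
$g_1,g_2\in S$. These functions span a dense subspace by the
Stone--Weierstrass theorem, and both sides are bounded by $|Q|^2\sup|G|$. The
claim follows. Taking $G=\Lambda\chi$ with $\chi\in C_c(\R^{2d})$ and using
\eqref{eq:ell}, we get $\Lambda^\eps\wstar\Leff$. \qed

\section{Periodic kernels without symmetry}\label{sec:nonsym}

In this section we prove Theorem~\ref{th:nonsym}, so $p=2$ and $0<\alpha<1$.
The latter condition means that
\begin{equation}\label{eq:kappa}
\kappa(z):=\min\{1,|z|\}\,|z|^{-d-\alpha}\in L^1(\R^d).
\end{equation}
In particular, the integral \eqref{eq:L} converges absolutely for bounded
Lipschitz functions. We first construct $p_0$, then derive an energy estimate,
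and finally apply Lemma~\ref{lem:key}.

\subsection{The periodic problem}

\begin{proposition}\label{prop:p0}
There is a function $p_0$ on $\T^d$ with $c\le p_0\le C$ such that
$\int_{\T^d}p_0\,Lv\,d\xi=0$ for all $v\in C^1(\T^d)$.
\end{proposition}

\begin{proof}
All integrals in this proof are over $\T^d$. With
$J(z)=\sum_{k\in\Z^d}|z+k|^{-d-\alpha}$ we have
\[
Lv(\xi)=\int\Lambda(\xi,\eta)\big(v(\eta)-v(\xi)\big)J(\xi-\eta)\,d\eta .
\]
The function $J$ is even and $\int J=\infty$, but
$\int\operatorname{dist}(z,\Z^d)J(z)\,dz<\infty$ by \eqref{eq:kappa}. As
$\Lambda$ is periodic and Lipschitz,
\[
C_0:=\sup_\xi\int|\Lambda(\eta,\xi)-\Lambda(\xi,\eta)|\,J(\xi-\eta)\,d\eta
<\infty .
\]
The truncations $J_n=\min\{J,n\}$ are continuous and positive. Let $L_n$ be the
operator $L$ with $J_n$ in place of $J$.

\emph{The truncated problem.} There is a continuous probability density $q_n$
such that
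\begin{equation}\label{eq:stat}
\int\big[\Lambda(\eta,\xi)q_n(\eta)-\Lambda(\xi,\eta)q_n(\xi)\big]
J_n(\xi-\eta)\,d\eta=0\qquad(\xi\in\T^d).
\end{equation}
This is Doeblin's classical argument. Write
$\Lambda(\xi,\eta)J_n(\xi-\eta)=r(\xi)P(\xi,\eta)$ with
$\int P(\xi,\eta)\,d\eta=1$. The map
$\pi\mapsto\int\pi(\eta)P(\eta,\cdot)\,d\eta$ contracts the $L^1$ distance
between probability densities by the factor $1-\min P<1$. Its fixed point $\pi$
is continuous, and $q_n$ is the normalization of $\pi/r$.

\emph{Uniform bounds.} Fix $N$ with $\int J_N\ge\gamma C_0+1$, and let
$n\ge N$. Rewrite \eqref{eq:stat} as
\begin{multline*}
\int\Lambda(\eta,\xi)\big(q_n(\xi)-q_n(\eta)\big)J_n(\xi-\eta)\,d\eta\\
=q_n(\xi)\int\big(\Lambda(\eta,\xi)-\Lambda(\xi,\eta)\big)J_n(\xi-\eta)\,d\eta .
\end{multline*}
If $\xi$ is a maximum or a minimum point of $q_n$, the integrand on the left
does not change sign. Hence, at such a point,
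\begin{equation}\label{eq:extremum}
\int|q_n(\xi)-q_n(\eta)|\,J_N(\xi-\eta)\,d\eta\le\gamma C_0\,q_n(\xi).
\end{equation}
Recall that $\int q_n=1$. At a maximum point the left-hand side of
\eqref{eq:extremum} is at least $(\gamma C_0+1)q_n(\xi)-N$. At a minimum point
it is at least $j(1-q_n(\xi))$, where $j=\min J_N>0$. Therefore
\[
\frac{j}{j+\gamma C_0}\le q_n\le N .
\]

\emph{Removing the truncation.} Let $p_0$ be a weak-$*$ limit point of $(q_n)$;
it satisfies the same bounds. For $v\in C^1(\T^d)$, equation \eqref{eq:stat}
gives $\int q_nL_nv=0$. Moreover
\[
\|Lv-L_nv\|_\infty\le\gamma\|\nabla v\|_\infty
\int\operatorname{dist}(z,\Z^d)\,(J-J_n)(z)\,dz\to0 .
\]
Thus $\int p_0Lv=0$.
\end{proof}

\subsection{Solvability and a priori estimates}

We first specify the domain of $L^\eps$. Let $A$ be the operator \eqref{eq:L}
with coefficient $1$. It is a negative multiple of $(-\Delta)^{\alpha/2}$, so
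it is self-adjoint and nonpositive in $L^2$ with domain $H^\alpha$. Put
$\theta(x)=\Lambda^\eps(x,x)$ and write $L^\eps=\theta A+B$. For fixed $\eps$
we have
$|\Lambda^\eps(x,y)-\theta(x)|\,|x-y|^{-d-\alpha}\le C_\eps\kappa(x-y)$, so $B$
is bounded in $L^2$ by Young's inequality. Hence $L^\eps$ extends to a bounded
operator $H^\alpha\to L^2$, and we take $H^\alpha$ as its domain.

For $t>0$ the self-adjoint operator $t/\theta-A$ is bounded below by
$t/\gamma$. Thus $t-\theta A=\theta(t/\theta-A)$ has an inverse of norm at most
$\gamma^2/t$ in $L^2$. By the Neumann series,
\begin{equation}\label{eq:large}
t-L^\eps\colon H^\alpha\to L^2\quad\text{is an isomorphism for }
t>\gamma^2\|B\| .
\end{equation}
All of this holds equally for $L$ on the torus.

\begin{proposition}\label{prop:energy}
Put $\rho^\eps(x)=p_0(x/\eps)$. For every $m>0$ the operator
$m-L^\eps\colon H^\alpha(\R^d)\to L^2(\R^d)$ is bijective, and
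\begin{equation}\label{eq:coercive}
c\|v\|^2\le\int_{\R^d}\rho^\eps\,v\,(m-L^\eps)v\,dx
\qquad(v\in H^\alpha(\R^d)).
\end{equation}
In particular, $\|u^\eps\|\le C\|f\|_{L^2(\R^d)}$. Furthermore, $p_0$ spans the
kernel of $L^*$.
\end{proposition}

\begin{proof}
For $\varphi\in C_c^\infty(\R^d)$ let
$\psi(\xi)=\sum_{k\in\Z^d}\varphi(\eps(\xi+k))$. By scaling, periodicity and
Proposition~\ref{prop:p0},
\[
\int_{\R^d}\rho^\eps L^\eps\varphi\,dx
=\eps^{d-\alpha}\int_{\T^d}p_0\,L\psi\,d\xi=0 ;
\]
the integrals converge absolutely by \eqref{eq:kappa}. Take $\varphi=v^2$ with
$v\in C_c^\infty(\R^d)$. Since
$(v(y)-v(x))^2=v(y)^2-v(x)^2-2v(x)(v(y)-v(x))$, we obtain
\begin{equation}\label{eq:energy}
-\int\rho^\eps\,v\,L^\eps v\,dx=\frac12\iint\rho^\eps(x)\Lambda^\eps(x,y)
\frac{(v(y)-v(x))^2}{|x-y|^{d+\alpha}}\,dx\,dy .
\end{equation}
By density this holds for all $v\in H^\alpha(\R^d)$, which proves
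\eqref{eq:coercive}.

Choose $t>m$ as in \eqref{eq:large}. By \eqref{eq:energy}, $(t-L^\eps)^{-1}$
has norm at most $1/t$ in $L^2(\rho^\eps dx)$. Hence
$m-L^\eps=\big(I-(t-m)(t-L^\eps)^{-1}\big)(t-L^\eps)$ is bijective.

Proposition~\ref{prop:p0} gives \eqref{eq:energy} on the torus as well, with
$\eps=1$, $x\in\T^d$ and $v\in H^\alpha(\T^d)$. So the kernel of $L$ consists
of the constants. By \eqref{eq:large}, $L$ has a compact resolvent, and by the
Fredholm alternative the kernel of $L^*$ is also one-dimensional. It contains
$p_0$, because $C^1(\T^d)$ is dense in $H^\alpha(\T^d)$.
\end{proof}

\subsection{Convergence}

The operator $L^0-m=\Leff A-m$ is an isomorphism from $H^\alpha(\R^d)$ onto
$L^2(\R^d)$. Therefore the data $f$ for which $u^0\in C_c^\infty(\R^d)$ are
dense in $L^2(\R^d)$. The maps $f\mapsto u^\eps$, $\eps\ge0$, are uniformly
bounded from $L^2$ to $H^{\alpha/2}$, so it suffices to consider such data.

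The function $w^\eps=u^\eps-u^0$ is bounded in $W$ and satisfies
$(m-L^\eps)w^\eps=(L^\eps-L^0)u^0$. By \eqref{eq:coercive},
\begin{equation}\label{eq:last}
c\|w^\eps\|^2\le\int_{\R^d}g^\eps w^\eps\,dx,\qquad
g^\eps(x)=\int_{\R^d}b\Big(\frac x\eps,\frac y\eps\Big)
\frac{u^0(y)-u^0(x)}{|x-y|^{d+\alpha}}\,dy,
\end{equation}
where $b(\xi,\eta)=p_0(\xi)\big(\Lambda(\xi,\eta)-\Leff\big)$. The definition
of $\Leff$ says precisely that $\langle b\rangle=0$. Thus
$b(x/\eps,y/\eps)\wstar0$ by Lemma~\ref{lem:mean}. Next,
\[
|g^\eps(x)|\le Cg(x),\qquad
g(x):=\int_{\R^d}\frac{|u^0(x+z)-u^0(x)|}{|z|^{d+\alpha}}\,dz ,
\]
and $\|g\|_{L^2}\le C\int\kappa<\infty$ by Minkowski's inequality. For
$\varphi\in L^2(\R^d)$ the function
$\varphi(x)(u^0(y)-u^0(x))|x-y|^{-d-\alpha}$ is therefore integrable on
$\R^{2d}$, and so $\int g^\eps\varphi\,dx\to0$.

We can now apply Lemma~\ref{lem:key} with $h^\eps=0$ on $\R^d\times\R^d$ and
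$h^\eps=g^\eps$ on $\R^d$. It shows that $\int g^\eps w^\eps\,dx\to0$, and
\eqref{eq:last} gives $\|w^\eps\|\to0$. This proves Theorem~\ref{th:nonsym}.
\qed

\end{document}
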